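# Rota–Baxter operators on all finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Fitting decomposition for Rota–Baxter operators on finite groups: the stable kernel and the stable image of such an operator are subgroups forming an exact factorization. We use it to classify the Rota–Baxter operators on all finite non-abelian simple groups. Such a group has a non-splitting operator if and only if it is Sp₆(2), Sp₈(2), or an alternating group of degree r² or r²+1 with r ≡ 3 (mod 4) a prime power. Each of the two symplectic groups has exactly one non-splitting operator up to equivalence.

## 1. Introduction

All groups are finite. A *Rota–Baxter operator* (briefly, an *operator*) on a group G is a map B: G → G such that

$$B(g)B(h)=B\big(gB(g)hB(g)^{-1}\big)\qquad(g,h\in G).$$

The notion is due to Guo, Lang and Sheng [GLS]. We write B₊(g) = gB(g).

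The operators g ↦ 1 and g ↦ g⁻¹ are called *trivial*. A factorization G = HL into subgroups is *exact* if H ∩ L = 1, and *proper* if H, L ≠ G. Each exact factorization gives a *splitting* operator B(hl) = l⁻¹. If B is an operator, then so are B̃(g) = g⁻¹B(g⁻¹) and φ⁻¹Bφ for φ ∈ Aut(G). Operators related by these operations are *equivalent*.

### Previous results

Bardakov and Gubarev [BG] began the classification of operators on finite simple groups. They proved that every operator on a sporadic group is splitting, and that only M₁₁, M₁₂, M₂₃ and M₂₄ have non-trivial ones.

Galt and Gubarev then treated the alternating groups, where non-splitting operators exist [GG1], and the exceptional groups of Lie type together with PSL₂(q) [GG2]. To my knowledge, the remaining classical groups were open.

These papers work with the factorization G = Im(B₊)·Im(B), which need not be exact. Classical groups have a great many factorizations. Our first theorem shows that it suffices to examine the exact ones.

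### New results

Powers of maps are taken under composition, and "ker" means the preimage of 1.

**Theorem A.** *Let B be an operator on a finite group G. Put*

$$U=\bigcup_i\ker B^i,\qquad V=\bigcap_i\operatorname{Im}B^i,\qquad W=\bigcup_i\ker B_+^i,\qquad C=\bigcap_i\operatorname{Im}(B_+B)^i .$$

*These four sets are subgroups of G, and the following hold.*

*(a) G = UV is an exact factorization, and*

$$\ker B\le U\le \operatorname{Im}B_+,\qquad \ker B_+\le V\le\operatorname{Im}B .$$

*(b) C normalizes U and W, V = W ⋊ C, and C has a fixed-point-free automorphism.*

To state the classification, define a *twisting datum* (H, L, t, χ) in G to consist of:

- an exact factorization G = HL;
- an involution t ∈ H normalizing L;
- an epimorphism χ: H → {±1} with χ(t) = 1.

Its *twisted operator* is given, for h ∈ H and l ∈ L, by

$$B(hl)=\begin{cases}l^{-1}&\text{if }\chi(h)=1,\\ l^{-1}t&\text{if }\chi(h)=-1.\end{cases}\tag{1}$$

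This is a non-splitting operator (Lemma 2.1). The construction appears, in other notation, in [GG1].

**Theorem B.** *Let T be a finite non-abelian simple group and B an operator on T. Then either B is splitting, or one of B, B̃ is the twisted operator of a datum in the following table. Here r ≡ 3 (mod 4) is a prime power.*

| Row | T | H | L | ker χ |
|---|---|---|---|---|
| 1 | Aₙ, n = r² | sharply 2-transitive | Aₙ₋₂ | any subgroup of index 2 |
| 2 | Aₙ, n = r²+1 | Zassenhaus's sharply 3-transitive group M(r²) | Aₙ₋₃ | PSL₂(r²) |
| 3 | Sp₆(2) | O₄⁻(2) × 2 ≅ S₅ × 2 | PSU₃(3) | A₅ × 2 |
| 4 | Sp₈(2) | O₈⁻(2) | S₅ | Ω₈⁻(2) |

*Every row occurs, and rows 1 and 2 occur for every such r. Each group T in rows 2–4 has exactly one equivalence class of non-splitting operators.*

*In particular, |Im B ∩ Im B₊| ≤ 2 for every operator on a finite non-abelian simple group.*

The splitting operators correspond to the exact factorizations, and these are known for simple groups [BL, LWX, F]. So Theorem B completes the classification.

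**Corollary C.** *A finite non-abelian simple group has a non-trivial operator if and only if it has a proper exact factorization. In particular, the following simple groups have only the two trivial operators:*

- *PSUₙ(q) with n ≥ 3, except PSU₄(2);*
- *PSp₂ₘ(q) with m ≥ 2 and q odd, except PSp₄(3);*
- *Sp₂ₘ(q) with m and q even, except Sp₈(2);*
- *Ω₂ₘ₊₁(q) with m ≥ 3 and q odd;*
- *PΩ₂ₘ⁺(q) and PΩ₂ₘ⁻(q) with m ≥ 4, except Ω₈⁺(2).*

What is new is Theorem A, the criterion in Corollary C, and Theorem B for the classical groups not covered by [GG1, GG2], including the examples in rows 3 and 4. I claim no novelty for the other families, but include short proofs so that Theorem B is proved in one place.

The proof of Theorem A is elementary. Theorem B depends on the classification of finite simple groups through the results quoted below. We use the notation of [Atlas], and take from it standard facts on maximal subgroups and conjugacy classes of small simple groups.

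## 2. The graph of an operator

Let B be an operator on G, and put g∘h = gB(g)hB(g)⁻¹. The following facts are in [GLS]; see also [BG, §3].

> (G,∘) is a group with identity 1, B is an operator on (G,∘), and B and B₊ are homomorphisms (G,∘) → G.

Directly from the definition,

$$g\circ B(g)=gB(g)=B_+(g).\tag{2}$$

Applying B to (2) gives BB₊ = B₊B.

Let G × G act on G by (x,y)·g = xgy⁻¹. The stabilizer of 1 is the diagonal Δ. So a subgroup X ≤ G × G is regular if and only if |X| = |G| and X ∩ Δ = 1. The *graph*

$$X_B=\{(B_+(g),B(g)):g\in G\}$$

is a regular subgroup. Conversely, if X is regular, then the rule B(xy⁻¹) = y for (x,y) ∈ X defines an operator with graph X. This correspondence is well known [JSZ, GG1].

Passing from B to B̃ interchanges the two coordinates of the graph. Since G × G = ΔX for regular X, every conjugate of X is a conjugate under Δ. Hence **operators with conjugate graphs are equivalent**.

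For a given operator B we write

$$H=\operatorname{Im}B_+,\qquad K=\operatorname{Im}B,\qquad H_0=\ker B,\qquad K_0=\ker B_+ .$$

The projections of the graph are H and K. Its intersections with the two direct factors are H₀ × 1 and 1 × K₀. By Goursat's lemma, H₀ ⊴ H and K₀ ⊴ K, and the graph is the fibre product of H and K over

$$Q:=H/H_0\cong K/K_0 .$$

Regularity gives

$$G=HK,\qquad |H_0|=|G:K|,\qquad |K_0|=|G:H|,\qquad |H\cap K|=|Q|.\tag{3}$$

The operator is splitting if and only if Q = 1. The next case is as follows.

**Lemma 2.1.** *Let G = HK with H ∩ K = ⟨t⟩ of order 2, and let H₀ < H and K₀ < K have index 2. The group*

$$X=\{(h,k)\in H\times K:\ h\in H_0\iff k\in K_0\}$$

*is regular if and only if t lies in exactly one of H₀ and K₀. Every operator with |Q| = 2 has a graph of this form. The twisted operators are exactly those with t ∈ H₀ and t ∉ K₀.*

*Proof.* We have |X| = |H||K|/2 = |G|. The only possible non-identity element of X ∩ Δ is (t,t). This gives the first claim, and the second follows from Goursat's lemma and (3).

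Suppose t ∈ H₀ and t ∉ K₀. Put L = K₀ and let χ have kernel H₀. Then (H,L,t,χ) is a twisting datum. Conversely, every datum arises in this way, with K = L⟨t⟩. The element (x,y) of X with xy⁻¹ = hl is (h, l⁻¹) if χ(h) = 1, and (ht, l⁻¹t) otherwise. This is formula (1). ∎

## 3. The Fitting decomposition

Theorem A is a group analogue of the decomposition of a Rota–Baxter Lie algebra into generalized eigenspaces; compare [BD]. The idea of iterating the derived product is used for Lie algebras in [BuG]. The fixed-point-free automorphism in part (b) extends an argument of [BG].

*Proof of Theorem A.* Define groups G₀, G₁, G₂, … on the set G as follows: G₀ = G, and Gᵢ₊₁ is obtained from Gᵢ and B by the construction ∘. By induction, B is an operator on every Gᵢ.

By (2), the map B₊ is the same whichever Gᵢ is used to compute it. Hence B and B₊ are commuting maps, and both are homomorphisms Gᵢ₊₁ → Gᵢ for every i.

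Since G is finite, there is an m ≥ 1 such that the maps α = B₊ᵐ and β = Bᵐ are both idempotent. They commute, and both are homomorphisms Gᵢ₊ₘ → Gᵢ for every i. We have

$$U=\ker\beta,\qquad V=\operatorname{Im}\beta,\qquad W=\ker\alpha,\qquad C=\operatorname{Im}\alpha\beta=\operatorname{Im}\alpha\cap\operatorname{Im}\beta .$$

Thus V and C are subgroups of every Gᵢ, while U and W are normal subgroups of Gₘ.

(a) Since B₊ commutes with β and fixes 1, we have B₊(U) ⊆ U.

The map B acts on the subgroup K₀ = ker B₊ by inversion, so β permutes K₀. Therefore K₀ ≤ V and K₀ ∩ U = 1. The homomorphism B₊: Gₘ → Gₘ₋₁ is thus injective on the subgroup U of Gₘ. By finiteness, B₊(U) = U.

Consequently U = α(U). So U is the image of a normal subgroup under the homomorphism α: Gₘ → G. It follows that U is a subgroup of G and that U ⊴ Im α ≤ Im B₊.

Since β is idempotent, U ∩ V = 1. Since β: Gₘ → G is a homomorphism, |U||V| = |G|. Hence G = UV is exact. The remaining inclusions ker B ≤ U and V ≤ Im B are clear.

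(b) The map B₊ fixes ker B pointwise, so W ∩ ker B = 1. As in (a), it follows that B(W) = W. Hence W = β(W) is a subgroup of G, and it is normal in V. Since C ≤ Im α ∩ V, the group C normalizes U and W.

Idempotence of α gives W ∩ C = 1. The restriction of α to the subgroup V of Gₘ has kernel W and image C. So |V| = |W||C|, and V = W ⋊ C.

Finally, B and B₊ preserve C, and their m-th powers are the identity on C. So both restrict to isomorphisms (C,∘) → C, and θ = B₊B⁻¹ is an automorphism of C. If θ fixes B(c) with c ∈ C, then cB(c) = B(c), so c = 1. ∎

**Corollary 3.1.** *A finite group G has a non-trivial operator if and only if it has a proper exact factorization or a non-constant endomorphism with no fixed point other than 1.*

*Proof.* Let B be non-trivial. If G = UV is not proper, then H = G or K = G by Theorem A(a). Replacing B by B̃ if necessary, assume H = G. Then K₀ = 1 by (3), so the graph is {(x, θ(x)) : x ∈ G} for an endomorphism θ. This endomorphism is fixed-point-free because the graph meets Δ trivially. It is non-constant because B is non-trivial.

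Conversely, the graph of such an endomorphism is a regular subgroup and gives a non-trivial operator. A proper exact factorization gives a non-trivial splitting operator. ∎

By Rowley's theorem [R], a finite group with a fixed-point-free automorphism is solvable. A non-constant endomorphism of a finite simple group is an automorphism. This proves the first assertion of Corollary C. The same argument shows:

$$\textit{if }B\textit{ is a non-trivial operator on a non-abelian simple group }T,\textit{ then }H,K\ne T.\tag{4}$$

## 4. Exact factorizations of simple groups

We quote the classification of exact factorizations of almost simple groups, restricted to simple groups. It combines [BL, Theorem 3 and Table 4], [LWX, Theorem 1.2] and [F, Theorems 1.2 and 2.12]. The numbering is that of the arXiv versions.

**Theorem 4.1.** *Let T be a non-abelian simple group not isomorphic to an alternating group, and let T = YZ be a proper exact factorization. Up to isomorphism and interchanging the factors, one of the following holds.*

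**(I)** *T = PSLₙ(q) with n ≥ 2. Put d = gcd(n, q−1). The group Y lies in the normalizer N of a Singer subgroup, where |N| = n(qⁿ−1)/(d(q−1)). Also R ≤ Z ≤ P, where P is the stabilizer of a 1-space and R = qⁿ⁻¹:SLₙ₋₁(q).*

**(II)** *T = Sp₂ₘ(q) with q even and m ≥ 3 odd, Z = Ω₂ₘ⁻(q), and Y = E:S. Here E is elementary abelian of order qᵐ, and S has order qᵐ−1 and acts irreducibly on E.*

**(III)** *The factorization occurs in the table below. A dash marks information we do not need.*

| Case | T | Y | Z |
|---|---|---|---|
| a | PSL₂(11), PSL₂(29), PSL₂(59) | – | A₅ |
| a | Ω₈⁺(2) | – | A₉ or Sp₆(2) |
| a | M₁₂ | – | M₁₁ or PSL₂(11) |
| a | M₂₃ | – | M₂₂ |
| a | M₂₄ | – | M₂₃ or PSL₂(23) |
| b | PSL₂(23) | 23:11 | S₄ |
| b | PSL₅(2) | 31:5 | 2⁶:(S₃ × PSL₃(2)) |
| b | M₂₃ | 23:11 | PΣL₃(4) or 2⁴:A₇ |
| c | PSL₂(11) | 11:5 | A₄ |
| d | PSL₃(3) | 13:3 | AΓL₁(9) |
| e | M₁₁ | 11 or 11:5 | – |
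| f | PSp₄(3) | – | 2⁴:A₅ or S₅ |
| g | Sp₆(2) | 2⁴:A₅ | PSL₂(8):3 |
| h | Sp₆(2) | S₅ × 2 | PSU₃(3) |
| h | Sp₆(2) | S₅ | G₂(2) |
| i | Sp₈(2) | S₅ | O₈⁻(2) |

*In case i, the subgroups Y form a single conjugacy class.*

None of the groups listed in Corollary C occurs here. This completes the proof of that corollary.

## 5. Reduction to Sp₆(2) and Sp₈(2)

Let B be a non-splitting operator on a non-abelian simple group T. By (3) and (4),

$$1<H_0<H<T,\qquad 1<K_0<K<T.\tag{5}$$

In particular, **neither H nor K is simple**; this includes groups of prime order.

In this section T is not isomorphic to an alternating group. By Theorem A, after replacing B by B̃ if necessary, there is a factorization T = YZ from Theorem 4.1 with

$$H_0\le Y\le H,\qquad K_0\le Z\le K.\tag{6}$$

Two consequences of (3), (5) and (6) will be used repeatedly.

- **(S)** If Z is simple, then K₀ = Z. Hence H = Y and Z < K ≤ N_T(Z).
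- **(M)** If Z is maximal in T, then K = Z and H₀ = Y. If Y is maximal in T, then H = Y and K₀ = Z.

**Lemma 5.1.** *Case (I) does not occur.*

*Proof.* Let P be the stabilizer of ⟨v⟩. The group R contains all transvections with centre ⟨v⟩ and is transitive on the other 1-spaces. If K moved ⟨v⟩, it would be transitive on 1-spaces. It would then contain all transvections and equal T. So K ≤ P. By (3),

$$\frac{q^n-1}{q-1}\ \text{ divides }\ |H_0|.\tag{7}$$

First consider the two exceptions to Zsigmondy's theorem.

If (n,q) = (6,2), then K = P = R = 2⁵:SL₅(2). So K₀ = 2⁵ and |T:H| = 32. This is impossible, because the minimal degree of PSL₆(2) is 63.

If n = 2 and q ≥ 7 is a Mersenne prime, then |N| = q+1. So H₀ = N by (6) and (7). This is a dihedral Sylow 2-subgroup of order at least 8, and it is self-normalizing in PSL₂(q). That contradicts H₀ ⊴ H and H₀ ≠ H.

In all other cases there is a prime s modulo which q has order n. Then s > n, so N has a unique subgroup S of order s. By (6) and (7), S is a characteristic subgroup of H₀. Hence H ≤ N_T(S).

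The group S lifts to a unique subgroup of order s in SLₙ(q), and this lift spans the field of order qⁿ that defines N. Therefore N_T(S) = N, and H ≤ N.

Since T = HK, both H and N are transitive on 1-spaces. So |N ∩ P| = n/d, and

$$|Q|=|H\cap K|\ \text{ divides }\ n/d.\tag{8}$$

Suppose n ≥ 4. Then R is perfect, while Q is solvable because it is a section of N. So R ≤ K₀, and |Q| divides |P:R| = (q−1)/d. As n/d and (q−1)/d are coprime, Q = 1. This is a contradiction.

Suppose n ∈ {2,3}. Then (8) forces d = 1 and |Q| = n. So H contains N ∩ P, and hence H = N. Now |T:K| = |H₀| = (qⁿ−1)/(q−1), so K = P ≅ AGLₙ₋₁(q). The abelianization of this group has order q−1, or order 2 when (n,q) = (3,2). In both cases the order is prime to n. So K has no quotient of order n, a contradiction. ∎

**Lemma 5.2.** *Case (II) does not occur.*

*Proof.* By (S), H = Y and Z = K₀ < K ≤ N_T(Z) = O₂ₘ⁻(q). So |Q| = 2. But E = [E,S] lies in the derived subgroup of Y, and |Y:E| is odd. Thus Y has no quotient of order 2. ∎

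**Lemma 5.3.** *Cases a–g of (III) do not occur.*

*Proof.*

(a) Here Z is simple and self-normalizing, contrary to (S).

(b) Both factors are maximal. By (M), H = Y = H₀, contrary to (5).

(c) The group Y is maximal, so H = 11:5 and |H₀| = 11. Then |K| = 60, so K ≅ A₅ is simple, a contradiction.

(d) The group Y is maximal, so H = 13:3, |H₀| = 13 and |Q| = 3. Then K has index 13, so K ≅ AGL₂(3). This group has no quotient of order 3.

(e) The only proper non-simple subgroups of M₁₁ of order divisible by 11 are the groups 11:5. So |H₀| = 11 and |Q| = 5. Then K has index 11, so K ≅ M₁₀. This group has no quotient of order 5.

(f) The maximal subgroups of PSp₄(3) have index 27, 36, 40 or 45. So |K₀| = |T:H| is neither 16 nor 60.

If Z = 2⁴:A₅, then Z is maximal. So K = Z and |K₀| = 16, which is impossible.

If Z = S₅, then K₀ is a non-trivial normal subgroup of Z of order other than 60. So K₀ = Z. Since S₅ is complete, N_T(Z) = Z × C_T(Z). Subgroups of order 5 are self-centralizing in T, so C_T(Z) = 1. Hence K = K₀, contrary to (5).

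(g) The group Z is maximal, so K = Z, |Q| = 3 and H₀ = Y = 2⁴:A₅. Thus 9 divides |H|.

Now H normalizes O₂(Y) ≠ 1, so it lies in a maximal parabolic subgroup by the Borel–Tits theorem. As 5 divides |H|, this parabolic subgroup is 2⁵:S₆. The image of H in S₆ normalizes the image A₅ of Y, so its order divides 120. Hence 9 does not divide |H|, a contradiction. ∎

Only cases h and i remain.

## 6. The two symplectic groups

**Proposition 6.1.** *The group T = Sp₆(2) has exactly one equivalence class of non-splitting operators. It is given by row 3 of Theorem B.*

*Proof.* Let 𝕍 be the natural module, with symplectic form ( , ). We use the following standard facts.

The group T has one class of subgroups G₂(2). They are maximal of index 120, and each subgroup L ≅ PSU₃(3) is the derived subgroup of one of them.

The three classes of elements of order 3 in T have fixed spaces of dimensions 0, 2 and 4 on 𝕍. The group G₂(2) meets exactly the first two classes.

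The group G₂(2) has two classes of involutions, one inside L and one outside. Both are represented in a subgroup SL₃(2):2 preserving a decomposition 𝕍 = E ⊕ E* into totally isotropic subspaces. The inner class meets SL₃(2), and an involution of the outer class interchanges E and E*.

For an involution x ∈ SL₃(2) and v = e + f ∈ E ⊕ E*, we have (v, xv) = f(xe) + f(x⁻¹e) = 0. Thus:

- **(i)** every involution x ∈ L satisfies (v, xv) = 0 for all v ∈ 𝕍;
- **(ii)** every involution x ∈ G₂(2) ∖ L satisfies rank(x−1) = 3.

*Step 1: determination of H and K.* Let B be non-splitting. By Section 5 we are in case h. By (S) or (M), K = G₂(2), K₀ = L and |Q| = 2. Moreover, either H = Y ≅ S₅ × 2, or H contains Y ≅ S₅ with index 2. Since S₅ is complete, H ≅ S₅ × 2 in both cases.

Every conjugate of K meets H in a group of order 2. So the elements of order 3 in H have 4-dimensional fixed spaces.

The non-trivial irreducible 𝔽₂A₅-modules are the natural modules for SL₂(4) and for Ω₄⁻(2), both of dimension 4. Elements of order 3 fix no non-zero vector of the first. The second is absolutely irreducible and projective. Hence, as a module for the derived subgroup H′ ≅ A₅,

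$$\mathbb V=\mathbb V_4\perp\mathbb V_2,$$

where H′ acts as Ω₄⁻(2) on 𝕍₄ and trivially on 𝕍₂.

This determines H′ up to conjugacy, and N_T(H′) = O₄⁻(2) × Sp₂(2) ≅ S₅ × S₃. The central involution z of H lies in C_T(H′) = Sp₂(2). Therefore

$$H=\mathrm O_4^-(2)\times\langle z\rangle,\tag{9}$$

and H is unique up to conjugacy.

*Step 2: existence and uniqueness.* Take any H as in (9) and any K ≅ G₂(2), and put L = K′.

The transpositions of O₄⁻(2) ≅ S₅ are transvections, and so is z. Thus each involution x ∈ H is a product of j ≤ 3 commuting transvections with linearly independent centres u₁, …, uⱼ. For such an x,

$$\operatorname{rank}(x-1)=j,\qquad (v,xv)=\sum_i(v,u_i)^2=(v,u_1+\dots+u_j).$$

The last expression is not identically zero, so x ∉ L by (i). The elements of order 3 in H have 4-dimensional fixed spaces, and 5 does not divide |L|. Hence H ∩ L = 1. Since |H||L| = 240·6048 = |T|, the factorization T = HL is exact.

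It follows that H ∩ K = ⟨t⟩ for an involution t ∉ L. By (ii), t is the product of z and a double transposition. So exactly one subgroup of index 2 in H contains t, namely A₅ × ⟨z⟩.

By Lemma 2.1 there is exactly one regular subgroup with projections H and K, and it gives row 3. It is the fibre product determined by A₅ × ⟨z⟩ and L. Since H and K are unique up to conjugacy, it is unique up to conjugacy in T × T. ∎

**Proposition 6.2.** *The group T = Sp₈(2) has exactly one equivalence class of non-splitting operators. It is given by row 4 of Theorem B.*

*Proof.* Let B be non-splitting. By Section 5 we are in case i. By (M) and the completeness of S₅,

$$K=\mathrm O_8^-(2),\qquad K_0=\Omega_8^-(2),\qquad H_0=Y\cong S_5,\qquad H=Y\times\langle z\rangle,\tag{10}$$

where z is an involution. The groups Y and K are unique up to conjugacy. We construct Y explicitly.

Let E = 𝔽₄², and regard 𝕍 = E ⊕ E as an 8-dimensional space over 𝔽₂. Define

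$$\kappa(x,y)=\operatorname{Tr}_{\mathbb F_4/\mathbb F_2}\det(x,y).$$

This is a non-degenerate quadratic form. It has plus type, since it vanishes on E ⊕ 0. Let f be its polar form, and take T = Sp(𝕍, f).

The quadratic forms with polar form f are the forms κᵥ = κ + f(v,·)² for v ∈ 𝕍. The form κᵥ has minus type exactly when κ(v) = 1. So O(κ) acts on the 120 cosets of O₈⁻(2) in the same way as on

$$\Sigma=\{(x,y)\in\mathbb V:\det(x,y)\in\mathbb F_4\setminus\mathbb F_2\}.$$

Let Y = ΣL₂(4) ≅ S₅ act diagonally on E ⊕ E. It preserves κ. Its subgroup SL₂(4) is regular on the pairs with a given non-zero determinant. The field automorphism interchanges the two elements of 𝔽₄ ∖ 𝔽₂. So Y is regular on Σ, and it represents the conjugacy class in case i.

*Uniqueness.* The 𝔽₂Y-module E is absolutely irreducible. So the centralizer of Y in GL(𝕍) is the group GL₂(2) of substitutions (x,y) ↦ (ax+by, cx+dy). These preserve κ, so C_T(Y) ≅ S₃. Its three involutions are conjugate. Hence the pair (H, H₀) in (10) is unique up to conjugacy, and so the graph is unique up to conjugacy in T × T.

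*Existence.* Put z(x,y) = (y,x). Fix v = (x₀,y₀) ∈ Σ, let K = O(κᵥ), and define H, H₀ and K₀ by (10). Then T = HK and |H ∩ K| = 2.

Let ρ ∈ SL₂(4) interchange the basis vectors x₀ and y₀. The involution t = ρz fixes v, so it generates H ∩ K. Clearly t ∉ Y = H₀.

Since t interchanges the two summands of 𝕍, we have rank(t−1) = 4. The subgroup Ω₈⁻(2) consists of the elements g ∈ O₈⁻(2) with rank(g−1) even, so t ∈ K₀. Lemma 2.1 now gives a non-splitting operator B, and B̃ is the twisted operator in row 4. ∎

## 7. Alternating groups

This case was treated in [GG1]. We give a short proof, without computer calculation, of the form stated in Theorem B. We quote three results.

**(A1)** [LPS, Theorem D and the remarks following it]. Let n ≥ 9 and Aₙ = HK with H and K proper. Up to interchanging the factors, one of the following holds:

- Aₙ₋ₖ ≤ K ≤ Sₙ₋ₖ × Sₖ for some 1 ≤ k ≤ 5, and H is k-homogeneous;
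- n = 10, H is PSL₂(8) or PΓL₂(8), and K is transitive with A₅ × A₅ < K ≤ S₅ ≀ S₂.

**(A2)** [K], [DM, §§7.3, 9.4]. Let H < Aₙ be k-homogeneous, where n ≥ 9 and 2 ≤ k ≤ n/2.

- If k ≥ 4, then H is a simple Mathieu group, or k = 4 and H is PSL₂(8) or PΓL₂(8) of degree 9, or PΓL₂(32) of degree 33.
- If k = 3 and H is not 3-transitive, then either H = AΓL₁(32), or n = q+1 with q ≡ 3 (mod 4) and H contains PSL₂(q) with odd index.
- If k = 2 and H is not 2-transitive, then |H| is odd.

**(A3)** (Zassenhaus; see [HB, Chapter XII].) A sharply 3-transitive group is PGL₂(q) or

$$M(r^2)=\langle \mathrm{PSL}_2(r^2),\ x\mapsto\omega x^r\rangle,$$

acting on the projective line. Here r is an odd prime power and ω generates the multiplicative group of the field of order r².

A sharply 2-transitive group of degree n is a Frobenius group E:S with E elementary abelian of order n. Either S ≤ ΓL₁(n), or n = p² with p ∈ {5, 7, 11, 23, 29, 59}. The exceptional complements for p = 5 and p = 29 are SL₂(3) and SL₂(5) × 7.

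Now let B be a non-splitting operator on T = Aₙ, so that (5) holds. We interchange H and K freely.

### Degrees 5 to 8

We may assume that 5 divides |H| when n ≤ 6, and that 7 divides |H| when n = 7 or 8.

For n = 5 or 6, the group H is dihedral of order 10. So |Q| = 2 and |T:K| = 5. This forces n = 5 and K = A₄, which has no quotient of order 2.

For n = 7 we have H = 7:3. So |T:K| = 7 and K = A₆ is simple, a contradiction.

For n = 8, the group H is 7:3, 2³:7, 2³:(7:3) or 2³:PSL₃(2). So |T:K| = |H₀| is 7, 8 or 56. Index 7 is impossible, and index 8 gives the simple group A₇. Index 56 gives |Q| = 3 and K ≅ A₆ or (A₅ × 3):2. Neither group has a quotient of order 3.

### Degree at least 9

In the second case of (A1), H = PΓL₂(8) and |H₀| = 504. Then |K| = 3600 = |A₅ × A₅|, a contradiction. So the first case holds. Note that K/Aₙ₋ₖ embeds in Sₖ.

Suppose k ≥ 4. If n = 9 and k = 5, then H is also 4-homogeneous. So in every case (A2) gives H = PΓL₂(32) or PΓL₂(8).

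- For PΓL₂(32) we have |Q| = 5 and k = 4. But K has no composition factor of order 5.
- For PΓL₂(8) we have |Q| = 3 and |K| = 360. If k = 4, then K/A₅ ≅ S₃, so K has no quotient of order 3. If k = 5, then K/A₄ would be a subgroup of order 30 in S₅, and there is none.

So k ≤ 3. If K₀ did not contain the simple group Aₙ₋ₖ, it would centralize it. This would give |T:H| = |K₀| ≤ 3, which is absurd. Therefore Aₙ₋ₖ ≤ K₀. It follows that Q is a section of Sₖ, so k ≥ 2, and that

$$|H|=|T:K_0|\ \text{ divides }\ n(n-1)\cdots(n-k+1).\tag{11}$$

Suppose H is not k-transitive. If k = 2, then |H| is odd while |Q| = 2, which is impossible. If k = 3, then (A2) and (11) give H = PSL₂(q) or AΓL₁(32). The first group is simple, and the second has no quotient of order 2 or 3.

Hence H is k-transitive. By (11) it is sharply k-transitive, and K₀ = Aₙ₋ₖ.

**The case k = 3.** The group PGL₂(q) is simple for q even, and contains an odd permutation, a (q+1)-cycle, for q odd. So H = M(r²).

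The map x ↦ ωx is an odd permutation, and x ↦ xʳ is a product of r(r−1)/2 transpositions. Thus M(r²) ≤ Aₙ if and only if r ≡ 3 (mod 4).

We have H₀ = PSL₂(r²) and |Q| = 2. The generator t of H ∩ K lies outside K₀, because H ∩ K₀ = 1. By Lemma 2.1, B is as in row 2.

Conversely, let r ≡ 3 (mod 4), and let L = Aₙ₋₃ fix 0, 1 and ∞. The involution t: x ↦ 1−x lies in PSL₂(r²) and normalizes L. So row 2 occurs.

The group H is unique up to conjugacy in Sₙ, and K = (Sₙ₋₃ × S₂) ∩ Aₙ is unique up to conjugacy in Aₙ. Each has a unique subgroup of index 2. So there is exactly one equivalence class.

**The case k = 2.** Here |Q| = 2, so H = E:S has a subgroup of index 2. Since E ≤ H′, so does S. In particular, n is odd.

The group S is regular on n−1 points and consists of even permutations. So its Sylow 2-subgroups are not cyclic. As S is a Frobenius complement, they are generalized quaternion.

If S ≤ ΓL₁(n), then a subgroup Q₈ of S meets GL₁(n) in a cyclic group of order 4. This cyclic group is inverted by a field automorphism of order 2. Hence n = r² with r ≡ 3 (mod 4).

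In the exceptional cases of (A3), the complements for p = 5 and p = 29 have no subgroup of index 2. The remaining primes are all congruent to 3 modulo 4. Since H ∩ K₀ = 1, Lemma 2.1 shows that B is as in row 1.

Conversely, let H ≤ Aₙ be sharply 2-transitive of odd degree, and let χ: H → {±1} be any epimorphism. Let L = Aₙ₋₂ fix two points, and let t ∈ H be the involution interchanging them. The Sylow 2-subgroups of H are generalized quaternion, so t is a square and χ(t) = 1. Thus (H, L, t, χ) is a twisting datum.

For every r ≡ 3 (mod 4), a point stabilizer in M(r²) is such a group H of degree r². Its intersection with PSL₂(r²) has index 2. So row 1 occurs. All the possible groups H are listed in [GG1, §3].

Together with Sections 5 and 6, this proves Theorem B. ∎
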